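# The Burrows–Wheeler Transform With No Extra Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to overwrite a text with its Burrows–Wheeler transform in deterministic $n\,\mathrm{polylog}\,n$ time, using $O(1)$ words of extra memory. The same holds for the inverse transform, the bijective transform and its inverse. The best previous bound for each of these problems was $O(n^2)$. Our algorithms temporarily recode the symbols, and we prove that this cannot be avoided: in the comparison model, computing the transform in place takes $\Omega(n^2/\log^4 n)$ comparisons.

## 1. Introduction

Let $T$ be a text of $n$ symbols. Sort its $n+1$ suffixes, including the empty one, and write down the symbol preceding each. The suffix $T$ itself has no preceding symbol, so we skip it and record its rank $p$. This gives a string $L$ of length $n$. The pair $\mathrm{BWT}(T)=(L,p)$ is the *Burrows–Wheeler transform*, and it determines $T$ [1]. The *bijective* variant $\mathrm{BBWT}(T)$, defined in Section 5, needs no index $p$.

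An algorithm is *in place* if it overwrites its input with its output using $O(1)$ further words.

### Previous results

- Crochemore, Grossi, Kärkkäinen and Landau [2] introduced the in-place problem in 2013. They compute the BWT in $O(n^2)$ time and invert it in $O(n^{2+\varepsilon})$ time, in the comparison model.
- Köppl, Hashimoto, Hendrian and Shinohara [3] compute the BBWT in place in $O(n^2)$ time. With the selection algorithm of [4], both transforms can be inverted in place in $O(n^2)$ time on the word RAM.
- Improving a trade-off from [2], Köppl and I [5] obtained time $O\big(\frac{n^2}{\tau}\frac{\log\tau}{\log\log\tau}\big)$ for both transforms in November 2026. They use $O(\tau\sigma_\tau)$ extra words, where $\sigma_\tau$ bounds the number of distinct symbols in a batch of $\tau$ symbols and $\tau\sigma_\tau=O(n)$. For small alphabets their time is $O(n^2/\tau+n\log\tau/\log\log\tau)$.
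- Near-linear and faster algorithms are known in compact or compressed space [6, 7, 8]. Their worst-case space bounds exceed the size of the input by at least $n^{1-o(1)}$ bits.

Whether the quadratic bound can be improved in place has remained open.

### New results

Our upper bound is for the word RAM with $\Theta(\log n)$-bit words and the usual arithmetic, including multiplication and division. The text occupies $n$ cells of exactly $b=O(\log n)$ bits, and all $2^b$ symbols may occur. There are no spare bits, spare symbols or lookup tables. Put $N=nb$.

**Theorem 1.** *The BWT and the BBWT can be computed and inverted deterministically in $O(N\log^9N)$ time, using $O(\log n)$ bits in addition to the input array.*

This is $O(n\log^9 n)$ for constant alphabets and $O(n\log^{10}n)$ for polynomial ones. We have not optimized the exponent and make no claim of practicality.

**Theorem 2.** *Let $1\le\tau\le n$. A deterministic algorithm that overwrites $T$ with its BWT using $\tau$ extra words, and that only compares, copies and swaps symbols, makes $\Omega\big(n^2/(\tau\log^4 n)\big)$ comparisons on some text of $n$ distinct symbols.*

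Thus the algorithm of [2] is nearly optimal in its own model. The two theorems determine the complexity of in-place BWT construction in both models, up to polylogarithmic factors.

### Approach

We start from the in-place radix sort of Franceschini, Muthukrishnan and Pătraşcu [9]. They reversibly compress part of the input, keep the tables of a fast algorithm in the space gained, and decompress afterwards. A geometric sequence of stages covers the whole input.

They gain space by sorting, which discards information. We can discard nothing, and our text may be incompressible. We adapt their idea in three steps.

1. We compress each part of the array *given its number of ones*. The space gained is just enough to store these numbers, which makes counting fast (Section 2).
2. We support insertions with a structure whose counters may have *arbitrary* initial values. Unread text can therefore serve as the counters (Section 3).
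3. This scrambles the unread text. Running each stage forward, backward and forward again, with two sets of counters, restores it (Section 4).

Step 1 builds on Pătraşcu's spill-over encoding [10] and its dynamic version [11]. Those structures use lookup tables, which we must avoid. Step 2 is related to rotated lists and tiered vectors [12, 13]. Step 3 is in the spirit of reversible and catalytic computation [14, 15].

Throughout, positions start at 0, $n$ exceeds a suitable constant, and $\lambda=\lceil\log_2N\rceil$. Every procedure in Sections 2–5 uses $O(1)$ words.

## 2. Compressing the array to make room for its counts

A *probe* of a bit array either reads or writes $O(\log N)$ consecutive bits, or counts the ones in an interval.

**Proposition 3.** *An $N$-bit array can be recoded in place so that every probe takes $O(\log^5N)$ time. Recoding and decoding take $O(N\log^4N)$ time.*

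Let $\mu_m(c)=\binom mc2^{-m}$. The next lemma replaces lookup tables.

**Lemma 4.** *Fix a constant $C$. For positive even $m_1,m_2\le N$, an integer $0\le c\le N$ and an integer interval $J\subseteq[0,N]$, the sums*
$$\sum_{i\in J}\mu_{m_1}(i)\qquad\text{and}\qquad\sum_{i\in J}\mu_{m_1}(i)\,\mu_{m_2}(c-i)$$
*can be computed with additive error $N^{-C}$ in $O(\log^3N)$ time.*

*Proof.* Let $\ell$ be a sufficiently large constant multiple of $\lambda$, and write $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x)$. For $m\in\{m_1,m_2\}$, put $R=\lceil\sqrt{m\ell}\rceil$ and $q=2R+1\le5\sqrt{m\ell}$.

Let $\xi$ be a sum of $m$ independent uniform values $\pm\frac12$. Fourier inversion gives
$$\Pr[\xi\equiv z \pmod q]=\frac1q\sum_{|k|\le R}\cos^m(\pi k/q)\,\mathbf e(kz/q).$$
By Hoeffding's inequality, $\Pr[|\xi|>R]\le2e^{-2\ell}$. So for $|z|\le R$ the left side is within $2e^{-2\ell}$ of $\mu_m(m/2+z)$.

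For $3\ell<|k|\le R$, the inequality $\cos x\le e^{-x^2/2}$ on $[-\pi/2,\pi/2]$ gives
$$\cos^m(\pi k/q)\le e^{-9\pi^2\ell/50}\le e^{-\ell}.$$
Approximate $\mu_m(m/2+z)$ by the terms with $|k|\le\min(R,3\ell)$ when $|z|\le R$, and by 0 otherwise. The pointwise error is at most $3e^{-\ell}$, so the two sums change by $O(Ne^{-\ell})$.

Now intersect $J$ with the supports of the approximations and expand. Each sum becomes a combination of $O(\ell^2)$ geometric series, with coefficients of modulus at most 1. Each ratio has the form $\mathbf e(k_1/q_1-k_2/q_2)$. It either equals 1, which we test in integers, or is at distance at least $1/(q_1q_2)$ from 1.

Evaluate the closed forms one at a time in fixed-point arithmetic, using power series for $\pi$, sine and cosine, and repeated squaring for powers. Rounding errors grow by a factor $N^{O(1)}$, so $O(\log N)$ bits of precision suffice. Each series takes $O(\log N)$ operations. ∎

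*Proof of Proposition 3.*

**Rounded intervals.** Suppose $x_0,x_1,\ldots\ge0$ are reals, and a fixed deterministic procedure computes integers $F(i)$ within 1 of $\sum_{j<i}x_j$, with $F(0)=0$. The integer intervals
$$[\,F(i)+2i,\ F(i+1)+2i+2\,)$$
are consecutive and start at 0. The $i$th has length between $x_i$ and $x_i+4$. We call them the *rounded intervals* of $(x_i)$. Binary search finds the one containing a given integer.

**Headers.** Let $w=8\lambda$ and $D=2^w\ge N^8$. Cut the array into blocks of $w$ bits, leaving fewer than $w$ final bits uncoded. Consider a fixed balanced binary tree over the blocks. The *weight* of a node is the number of ones in the bits it covers.

For a node covering $m$ bits, let $H_m(0),\dots,H_m(m)$ be the rounded intervals of the numbers $D\mu_m(c)+m^2$. Then
$$D\mu_m(c)+m^2\ \le\ |H_m(c)|\ \le\ u_m(c):=D\mu_m(c)+m^2+4 .$$
Their total length is at most $D+(m+1)(m^2+4)\le2D$. A node of weight $c$ will receive a *header* in $H_m(c)$. A header therefore has $w+1$ bits and determines the weight.

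The header of a leaf of weight $c$ is $\min H_w(c)$ plus the lexicographic rank of its block among the blocks of weight $c$. This fits because $D\mu_w(c)=\binom wc$. Ranking and unranking take $O(w^2)$ time by summing binomial coefficients.

**Merging two headers.** Let a node have children covering $m_1$ and $m_2$ bits, and put $m=m_1+m_2$. For each $c$, let $G(c,i)$ be the rounded intervals of the numbers $u_{m_1}(i)\,u_{m_2}(c-i)$, where $i$ ranges over the feasible weights of the left child. By Vandermonde's identity, their total length is at most
$$D^2\mu_m(c)+D(m_1^2+m_2^2+8)+(m+1)\big((m_1^2+4)(m_2^2+4)+4\big).$$
The last term is at most $D$, and $m_1^2+m_2^2+9\le m^2$. Hence
$$\sum_i|G(c,i)|\le D\,|H_m(c)|.\tag{1}$$

Suppose the children's headers have offsets $o_1$ in $H_{m_1}(i)$ and $o_2$ in $H_{m_2}(c-i)$. Form
$$z=\min G(c,i)+o_1|H_{m_2}(c-i)|+o_2\ \in\ G(c,i).$$
To *merge*, replace the two headers by the $w$-bit remainder $z\bmod D$ and the parent header $\min H_m(c)+\lfloor z/D\rfloor$. By (1), this header lies in $H_m(c)$.

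To *split*, recover $c$, $z$, $i$, $o_1$ and $o_2$, in that order. By Lemma 4, any endpoint of an interval $H$ or $G$ can be computed in $O(\log^3N)$ time. So a merge or split takes $O(\log^4N)$ time.

**Storage and probes.** Keep the low $w$ bits of a node's header in its first block, and the top bit in a register. A merge puts the remainder in the first block of the right child.

To recode the array, encode leaves and merge nodes in postorder. Only $O(\log N)$ headers exist at any time, so their top bits and the current tree path fit in $O(1)$ words. Decoding reverses this process.

To access a block, split the nodes on its root-to-leaf path and decode the leaf. The headers to the left of the path give the number of ones before the block. Read or modify the block, and merge back up. A probe needs $O(1)$ such accesses and so takes $O(\log^5N)$ time. ∎

From now on we recode the whole array at the start, decode it at the end, and count probes. All other work is dominated by the time for the probes.

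## 3. Rotations using arbitrary counters

A *left rotation* of an interval moves its first bit to its end and shifts its other bits one place left. A *right rotation* is the inverse. We implement rotations in a part of the array called the *zone*, whose positions we number $0,\dots,M-1$.

### The layout

Fix a power of two $\beta$. A *dyadic interval* is a set $[i2^h,(i+1)2^h)\subseteq[0,M)$. It is *large* if its length exceeds $\beta$, and *small* otherwise.

A *counter vector* $Y$ assigns a value $y_I\in\{0,\dots,|I|-1\}$ to every large $I$. Large intervals have distinct midpoints, which are positive multiples of $\beta$. We can therefore store $Y$ outside the zone in fewer than $N/\beta$ fields of $\lambda$ bits, indexed by midpoint. The counter $y_I$ is the low $\log_2|I|$ bits of its field. *Every bit pattern is a valid counter vector.*

The *seam* of a large $I$ is the position $s=\min I+y_I$. The *children* of $I$ are $\{s\}$ and the maximal dyadic subintervals of $I$ that avoid $s$. They partition $I$, and there are at most $\lambda+1$ of them.

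Define the *content* of a dyadic interval recursively.

- The content of a small interval is the string stored in it.
- For a large $I$, let $V_I$ be the concatenation of the contents of its children, taken from left to right in memory. The content of $I$ is $V_I$ cyclically shifted left by $y_I$ places.

Equivalently, we read the children of $I$ in cyclic order, starting at the seam.

Add a root whose children are the maximal dyadic intervals of the zone. The concatenation of their contents is the *logical string*. The resulting tree has depth and degree $O(\log N)$. Each node corresponds to an interval of logical positions, its *range*.

**Access.** A logical position is located by one descent, in $O(\log N)$ probes. At each node on the way, the children that logically precede the path occupy at most two intervals of memory. So reading a bit, writing a bit and counting ones in the logical string each take $O(\log N)$ probes.

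**Flattening.** To *flatten* a dyadic interval $K$ means to store its content in plain order. If $K$ is small there is nothing to do. Otherwise, flatten its children and then shift $K$ cyclically by $y_K$, using three reversals.

Each bit is moved $O(\log N)$ times. No stack is needed, since the subtree has fewer than $2|K|$ nodes, and the parent of each can be found by descending from $K$. Thus flattening takes $O(|K|\log N)$ probes. So does its inverse, *unflattening*. Neither changes any counter.

### Rotating one node

To rotate the content of a large node $I$ left, we increment $y_I$ modulo $|I|$ while preserving $V_I$.

Let $J$ be the smallest dyadic interval containing the old and new seams. The children outside $J$ are the same for both seams. Flatten the old children inside $J$, change $y_I$, and unflatten the new children inside $J$. This preserves $V_I$ and takes $O(|J|\log N)$ probes.

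A right rotation decrements $y_I$ in the same way. Any part of a small node can be rotated directly in $O(\beta)$ probes.

### Rotating a logical interval

Decompose a logical interval $E$ into *pieces*. Starting at the root, treat each child as follows.

- If its range misses $E$, ignore it.
- If its range is contained in $E$, it is a piece.
- Otherwise, recurse if it is large. If it is small, its part in $E$ is a piece.

The last case occurs at most twice per depth, so there are $O(\log^2N)$ pieces. We can enumerate them in either direction, with one descent for each.

To rotate $E$ left, first rotate every piece left. If the pieces held $x_1A_1,\dots,x_kA_k$, where the $x_i$ are bits, they now hold $A_1x_1,\dots,A_kx_k$. Swap the last bits of pieces 1 and 2, then of pieces 2 and 3, and so on. The result is $A_1x_2,\dots,A_kx_1$, as required. A right rotation undoes these steps in reverse order.

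**Lemma 5.**

(a) *A left rotation of $E$ changes $Y$ by a bijection $U_E$ that does not depend on the bits in the zone. A right rotation of $E$ changes it by $U_E^{-1}$. Either map can be applied to a counter vector alone, without touching the zone, in $O(\log^3N)$ probes.*

(b) *For every initial $Y$, any $t$ rotations in the same direction take $O(t\log^4N+t\beta\log^2N+N\log^2N)$ probes.*

*Proof.* (a) A left rotation increments the counters of the large pieces, and a right rotation decrements them. The decomposition of $E$ reads only the counters of nodes at which it recurses, and these nodes are not pieces. So both operations leave the decomposition unchanged, and they are mutually inverse. Enumerating the pieces takes $O(\log^3N)$ probes.

(b) The descents, swaps and small pieces cost $O(\log^3N+\beta\log^2N)$ per rotation. Suppose $y_I$ changes $t_I$ times, so that $\sum_It_I=O(t\log^2N)$.

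A change between $y$ and $y+1$ modulo $|I|$ has $|J|=2^{h+1}$ only if $2^h$ divides $y+1$. Since the counter moves in one direction, this happens at most $t_I/2^h+1$ times. The sum of $|J|$ over the changes of $y_I$ is therefore at most $2t_I\lambda+2|I|$.

As $\sum_I|I|\le N\lambda$, the sum over all changes is $O(t\log^3N+N\log N)$. Multiplying by $O(\log N)$ gives the bound. ∎

## 4. Restoring the borrowed bits

Split the array into a prefix of $\rho$ bits and the remaining zone. A *run* is a pair of deterministic programs $F,\bar F$ that access only the zone and satisfy the following conditions.

- $F$ changes the zone from $Z_0$ to $Z_1$. Its rotations are left rotations of intervals $E_1,\dots,E_t$.
- $\bar F$ changes $Z_1$ to $Z_0$. Its rotations are right rotations of $E_t,\dots,E_1$.
- When either program stops, its registers suffice to start the other.
- Each takes $O(N+t\log N)$ other steps. Reading a bit, writing a bit or counting ones in an interval is one step.

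**Lemma 6.** *Either program of a run can be executed, leaving the prefix unchanged, in*
$$O\Big(t\log^4N+N\log^2N+\frac{t}{\rho+1}\,N\log^3N\Big)$$
*probes. The number $t$ need not be known in advance.*

*Proof.* Let $\beta$ be the least power of two that is at least $2\lambda N/(\rho+1)$. Two counter vectors occupy fewer than $2\lambda N/\beta\le\rho+1$ bits. So we may interpret disjoint parts of the prefix as counter vectors $P$ and $Q$. They are empty if $\beta\ge N$.

A *pass* unflattens the zone with respect to one vector, runs a program on the logical string, and flattens the zone again. Let $U=U_{E_t}\circ\dots\circ U_{E_1}$. We make three passes.

| Pass | Program | Vector used for the layout | Zone and vectors afterwards |
|---|---|---|---|
| 1 | $F$ | first | $Z_1,\ U(P),\ Q$ |
| 2 | $\bar F$ | first | $Z_0,\ P,\ U^{-1}(Q)$ |
| 3 | $F$ | second | $Z_1,\ P,\ Q$ |

In pass 2, whenever $\bar F$ rotates an interval $E$, we also apply $U_E^{-1}$ to the second vector, using Lemma 5(a).

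The programs see only the logical string. Hence pass 3 rotates the same intervals as pass 1 and applies the same map $U$. This proves the last column.

To execute $\bar F$, exchange $F$ with $\bar F$ and $U$ with $U^{-1}$. The cost follows from Lemma 5(b), since $\beta=O(N\log N/(\rho+1))$. ∎

## 5. Proof of Theorem 1

### Inserting symbols

For a string $L$, let $\varphi_L(i)$ be the position to which stable sorting sends position $i$:
$$\varphi_L(i)=|\{j:L[j]<L[i]\}|+|\{j<i:L[j]=L[i]\}|.$$

We represent $L$ by the transcript of its binary radix sort, a form of the wavelet matrix [16]. Put $L_0=L$. For $0\le j<b$, let $B_j$ list bit $j$ of each symbol of $L_j$, where bit 0 is the least significant. Let $L_{j+1}$ be $L_j$ stably sorted by that bit. Define
$$W(L)=B_0B_1\cdots B_{b-1}.$$
This string has exactly $b|L|$ bits. By the correctness of radix sort, $\varphi_L=\varphi_{B_{b-1}}\circ\dots\circ\varphi_{B_0}$.

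Evaluating $\varphi_{B_j}$ takes $O(1)$ counts. Inverting it takes $O(\log N)$ counts, by binary search. So $\varphi_L^{-1}$ can be evaluated in $O(b\log N)$ steps.

Store unread symbols with the most significant bit first. Suppose the array is $X\,c\,W(L)$, where $c$ is the last unread symbol and $|L|=m$. The operation $\mathrm{push}(p)$ changes it to $X\,W(L')$, where $L'$ is $L$ with $c$ inserted at position $p$. It returns $\varphi_{L'}(p)$.

To perform it, set $p_0=p$ and do the following for $j=0,\dots,b-1$.

1. Bit $j$ of $c$ is now the last unread bit, at position $a=N-mb-j-1$. Rotate $[a,\ a+j(m+1)+p_j]$ left. This inserts the bit at position $p_j$ of $B_j$.
2. Set $p_{j+1}=\varphi_{B_j}(p_j)$, using the new $B_j$.

By stability, inserting $c$ at $p_j$ in $L_j$ inserts it at $p_{j+1}$ in $L_{j+1}$. So the result is $W(L')$, and $p_b=\varphi_{L'}(p)$.

The operation $\mathrm{pop}(p)$ undoes $\mathrm{push}(p)$. For $j=b-1,\dots,0$, it recomputes $p_j$ from $p$ using the still intact $B_0,\dots,B_{j-1}$, and rotates the same interval right. Each operation takes $b$ rotations and $O(b\log N)$ other steps.

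### Stages

Divide a sequence of $n$ pushes into stages. Stage $i$ reduces the number of unread symbols from $r_i=\lfloor n/2^i\rfloor$ to $r_{i+1}$. It makes $t_i=b(r_i-r_{i+1})$ rotations and never accesses the first $\rho_i=br_{i+1}$ bits.

There are $O(\log N)$ stages, and $\sum_it_i=N$. The ratio $t_i/(\rho_i+1)$ is at most 2, except in the last stage, where it is $b$.

Suppose each stage consists of $O(1)$ runs. Then Lemma 6 executes all stages, in either direction, with $O(N\log^4N)$ probes. By Proposition 3, this takes $O(N\log^9N)$ time. It remains to express the transforms in this form.

### The BWT

**Procedure A** performs $\mathrm{push}(0)$ $n$ times. It changes any string $L$ into $W(L)$. A step is undone by $\mathrm{pop}(0)$.

**Procedure B** starts with $p=0$ and performs $p\leftarrow\mathrm{push}(p)+1$ $n$ times. A step is undone by setting $p\leftarrow\varphi_L^{-1}(p-1)$, for the current $L$, and calling $\mathrm{pop}(p)$.

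Procedure B is the standard incremental construction, also used in [2]. Its invariant is that $(L,p)=\mathrm{BWT}(x)$ after the suffix $x$ has been consumed.

To check this, call the suffixes of $x$ *rows*. The nonempty rows are exactly the words $ay$, where $y\ne x$ is a row and $a$ is its symbol in $L$. When $c$ is prepended, row $x$ receives the symbol $c$, at position $p$. The rows smaller than $cx$ are the empty row, the rows $ay$ with $a<c$, and the rows $cy$ with $y<x$. There are $1+\varphi_{L'}(p)$ of these, as required.

Each stage of either procedure is a run. To compute the BWT, execute B, keep $p$, and undo A. To invert it, execute A and undo B.

### The BBWT

A *Lyndon word* is a nonempty word smaller than all its nonempty proper suffixes. Equivalently, it is smaller than all its nontrivial cyclic shifts. Every text factors uniquely into Lyndon words $T_1\ge\dots\ge T_k$. To obtain $\mathrm{BBWT}(T)$, take all cyclic shifts $v$ of all factors, sort them by the infinite words $v^\omega=vvv\cdots$, and list their last symbols.

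We use two known facts.

- Duval's algorithm [17] emits the factors from first to last in linear time and $O(1)$ words. It never rereads an emitted factor.
- The following procedure is due to Bonomo et al. [18]; see also [3, 5]. Start with $L$ empty. For each factor in order, set $p=0$ and take its symbols from last to first. Insert each at position $p$ of $L$, and set $p\leftarrow\varphi_L(p)+1$. After factor $T_j$, we have $L=\mathrm{BBWT}(T_1\cdots T_j)$.

We claim that *$p=1$ at the end of every factor*. Suppose the suffix $x$ of the current factor $u$ has been consumed. Take as rows the suffixes of $x$ and, with multiplicity, the infinite words of the earlier factors. The induction given for Procedure B applies unchanged. It shows that $L$ lists the symbols preceding all rows except $x$, and that $p$ counts the rows smaller than $x$.

Now let $x=u$. This word is smaller than its nonempty proper suffixes. For a cyclic shift $v$ of an earlier factor $T_j$, we have $u\le T_j\le v<v^\omega$. So only the empty row is smaller than $u$, which proves the claim.

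To implement the procedure, first reverse the text. To *open* a factor, reverse it back in place and set $p=0$. Then consume it by steps of Procedure B.

This computation can be undone, starting from $p=1$. After a step is undone, $p=0$ holds exactly when that step was the first of its factor. In that case we reverse the factor, whose other end is the previously detected boundary or the end of the text. We then set $p=1$, which is correct by the claim.

We must ensure that openings and Duval's algorithm do not access borrowed bits. Assign each opening to the stage of the push that follows it. Cut each stage at its last opening, and perform that opening between two runs, when nothing is borrowed.

The second run contains only pushes. The first run finishes any factor left open by the previous stage and then processes a group of whole factors, all inside the zone. Within this run we apply Duval's algorithm to that group alone. By uniqueness of the factorization, it finds the correct factors. A stage with no opening is a single run.

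The endpoints needed to start these programs occupy $O(1)$ words. Going forward, we find them before the stage by applying Duval's algorithm to the unopened text. Going backward, the first occurrence of $p=0$ identifies the cut, and the last occurrence in the stage delimits the group. All this adds $O(N)$ steps per stage, which completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**Model.** There are $n+\tau$ cells holding keys, and a control state of $O(\tau\log n)$ bits. The extra cells initially hold copies of $T[0]$. The state determines whether the next step copies, swaps or compares, and which cells it uses. The next state depends only on the current state and the outcome of the comparison, if any. On halting, the first $n$ cells hold $L$ and the state determines $p$. Let $C$ be the maximum number of comparisons on inputs with distinct keys.

We measure progress by comparisons of adjacent keys, at several time scales, as in the element-distinctness bounds of Borodin et al. [19] and Yao [20]. Input that cannot be erased is handled by counting configurations; compare the lower bounds in [4, 21].

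### Adjacent keys must be compared

For distinct keys, the suffix starting at $i$ has rank $1+|\{j:T[j]<T[i]\}|$. For $i=0$ this rank is $p$. For $i>0$ it is determined by $p$ and the output position of the key $T[i-1]$. So the steps performed and the final state determine the order of all keys.

If two keys adjacent in sorted order were never compared, exchanging their values would change this order without changing the execution. Hence all $n-1$ adjacent pairs are compared. In particular, $C\ge n-1$.

### Configurations are nearly uniform

Every key is present in some cell at all times, since it must appear in the output. The *shape* of a configuration consists of its control state and the partition of the cells into $n$ classes of equal keys. There are at most $(n+\tau)^{2\tau}$ such partitions. So there are at most $e^S$ shapes, for some $S=\Theta(\tau\log n)$.

Let the input keys be independent and uniform in $[0,1]$. For the analysis only, draw further independent uniform points $z_1,z_2,\ldots$, called *separators*.

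Let $\Gamma_j$ be the configuration after $j$ comparisons, or the final configuration if the algorithm has halted. Let $\Gamma^{(q)}$ be the configuration obtained by filling the classes of shape $q$ with independent uniform keys. For every nonnegative function $f$ of a configuration and the separators,
$$\mathbb E f(\Gamma_j)\le\sum_q\mathbb E f(\Gamma^{(q)}).\tag{2}$$

To see this, fix the set of key values and the separators. The $n!$ inputs have different outputs, so they give different configurations $\Gamma_j$. Each of these occurs on both sides of (2) with weight $1/n!$.

### Progress in a window

Put $g_h=h2^h$, and let $H$ be the largest integer with $g_H\le n$. Then $H=\Theta(\log n)$ and $2^H=\Theta(n/\log n)$.

Pad the sequence of comparisons with idle steps to length $2^H\lceil C/2^H\rceil$. For each $h\le H$, divide it into *windows* of length $2^h$.

A pair of distinct keys compared in a window is *$g$-close* if nothing of the following lies strictly between them: a key compared in that window, or one of $z_1,\dots,z_g$. Repeated comparisons of a pair count once.

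**Lemma 7.** *Let $A$ and $A'$ be the numbers of $g_h$-close and $g_{h+1}$-close pairs in a fixed window of length $2^h$. For $0<\delta\le1$,*
$$\mathbb EA'\le(1+\delta)\Big(\tfrac12\,\mathbb EA+\frac S\delta\Big).$$

*Proof.* First suppose that the window starts from $\Gamma^{(q)}$ for a fixed shape $q$. Its comparisons form a decision tree on independent uniform keys. A branch ends if no further comparison is ever made.

Condition on the set of classes compared in the window, and on the relative order of their keys and $z_1,\dots,z_{g_h}$. These are $u\le2^{h+1}+g_h$ points. The conditioning event depends only on their relative order, because that order determines the path in the tree. By exchangeability, each subsequent separator falls into a uniformly random gap of the points placed so far, counting the two outer gaps.

The $A$ close pairs are $A$ distinct gaps. We add $d=g_{h+1}-g_h=2^{h+1}+g_h\ge u$ separators. Any $k\ge1$ specified gaps all remain empty with probability
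$$\prod_{i=1}^{d}\Big(1-\frac{k}{u+i}\Big)\le\prod_{i=1}^{d}\Big(1-\frac1{u+i}\Big)^k=\Big(\frac u{u+d}\Big)^k\le2^{-k}.$$
Expanding $(1+\delta)^{A'}$ over subsets of the surviving gaps shows that its conditional expectation is at most $(1+\delta/2)^A$. Hence
$$f=(1+\delta)^{A'}(1+\delta/2)^{-A}$$
has expectation at most 1 for each shape.

By (2), $\mathbb Ef\le e^S$ in the actual execution. Jensen's inequality now gives
$$\ln(1+\delta)\,\mathbb EA'\le\ln(1+\delta/2)\,\mathbb EA+S.$$
The lemma follows from $\ln(1+\delta)\ge\delta/(1+\delta)$ and $\ln(1+\delta/2)\le\delta/2$. ∎

### Summing over scales

Let $a_h$ be the expected number of $g_h$-close pairs, averaged over the windows of length $2^h$. Clearly $a_0\le1$.

A $g_{h+1}$-close pair of a window of length $2^{h+1}$ is also $g_{h+1}$-close in one of its two halves. Lemma 7 therefore gives
$$a_{h+1}\le(1+\delta)(a_h+2S/\delta).$$
Taking $\delta=1/H$, we obtain $a_H\le e(1+2SH^2)=O(S\log^2n)$.

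On the other hand, every adjacent pair is compared in some window, and no key lies between its members. With probability $n/(n+g_H)\ge\frac12$, none of the first $g_H$ separators does either. Thus
$$\frac{n-1}2\le\Big\lceil\frac C{2^H}\Big\rceil a_H .$$
Since $C\ge n-1\ge2^H$, we conclude that
$$C=\Omega\Big(\frac{n\,2^H}{S\log^2n}\Big)=\Omega\Big(\frac{n^2}{\tau\log^4n}\Big).\qquad∎$$

## References

1. M. Burrows, D. Wheeler. A block-sorting lossless data compression algorithm. Digital SRC Report 124, 1994.
2. M. Crochemore, R. Grossi, J. Kärkkäinen, G. M. Landau. Computing the Burrows–Wheeler transform in place and in small space. *J. Discrete Algorithms* 32:44–52, 2015. Preliminary version in CPM 2013.
3. D. Köppl, D. Hashimoto, D. Hendrian, A. Shinohara. In-place bijective Burrows–Wheeler transforms. CPM 2020. arXiv:2004.12590.
4. T. M. Chan, J. I. Munro, V. Raman. Selection and sorting in the "restore" model. *ACM Trans. Algorithms*, 2018.
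5. D. Köppl, T. I. Revisiting (bijective) Burrows–Wheeler transform space–time trade-off constructions. arXiv:2611.02969, 2026.
6. G. Navarro, Y. Nekrich. Optimal dynamic sequence representations. *SIAM J. Comput.* 43(5), 2014.
7. J. I. Munro, G. Navarro, Y. Nekrich. Space-efficient construction of compressed indexes in deterministic linear time. SODA 2017.
8. D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
9. G. Franceschini, S. Muthukrishnan, M. Pătraşcu. Radix sorting with no extra space. ESA 2007.
10. M. Pătraşcu. Succincter. FOCS 2008.
11. T. Li, J. Liang, H. Yu, R. Zhou. Dynamic "Succincter". FOCS 2023. arXiv:2309.12950.
12. J. I. Munro, H. Suwanda. Implicit data structures for fast search and update. *J. Comput. Syst. Sci.*, 1980.
13. M. T. Goodrich, J. G. Kloss. Tiered vectors: efficient dynamic arrays for rank-based sequences. WADS 1999.
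14. C. H. Bennett. Logical reversibility of computation. *IBM J. Res. Dev.*, 1973.
15. H. Buhrman, R. Cleve, M. Koucký, B. Loff, F. Speelman. Computing with a full memory: catalytic space. STOC 2014.
16. F. Claude, G. Navarro, A. Ordóñez. The wavelet matrix: an efficient wavelet tree for large alphabets. *Information Systems*, 2015.
17. J.-P. Duval. Factorizing words over an ordered alphabet. *J. Algorithms*, 1983.
18. S. Bonomo, S. Mantaci, A. Restivo, G. Rosone, M. Sciortino. Sorting conjugates and suffixes of words in a multiset. *Int. J. Found. Comput. Sci.*, 2014.
19. A. Borodin, F. Fich, F. Meyer auf der Heide, E. Upfal, A. Wigderson. A time-space tradeoff for element distinctness. *SIAM J. Comput.*, 1987.
20. A. C.-C. Yao. Near-optimal time-space tradeoff for element distinctness. *SIAM J. Comput.*, 1994.
21. A. Morrison Orozco, N. Sheffield, R. Williams. Computing faster with a full memory: catalytic algorithms break time-space lower bounds. arXiv:2610.24377, 2026.
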